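\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IB}{\mathsf{I}_\Omega}
\newcommand{\CA}{\mathsf{C}^{\mathrm{AW}}}
\newcommand{\CB}{\mathsf{C}^{\mathrm{BI}}}
\newcommand{\CU}{\mathsf{C}^{\mathrm{U}}}

\title{Optimal Constellations for BICM at Positive SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The capacity of bit-interleaved coded modulation (BICM) on the $N$-dimensional Gaussian channel is maximized over alphabets, labelings, and bit probabilities, with no limit on the number $m$ of bits per symbol. Linear projections of a hypercube are known to be optimal to first order in the signal-to-noise ratio (SNR) $s$. For uniform inputs, it is shown that the $N$-dimensional hypercube is the only exact maximizer on a whole interval of SNRs, whose endpoint is asymptotic to $\sqrt{2\log_2(m)/m}$. For unlimited $m$, the largest gain over the hypercube as $s\to0$ is $s^{(4+o(1))/s^2}$ with uniform bits and $\exp(-(\kappa+o(1))/s)$ with arbitrary independent bits, where $\kappa\approx0.6316$ in every dimension. For every fixed $N$ and all $s>0$, the gap between the Gaussian capacity and the best BICM system is of the exact order $\min(1,s^4)$. Hence no shaping of independent bits closes the gap at any SNR, or as $s\to\infty$. With dependent bits, the constellations that lose nothing by bitwise decoding are suitably weighted projections of a hypercube, and they approach capacity at every SNR.
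\end{abstract}

\section{Introduction}

Shannon showed in 1948 that the capacity of the additive white Gaussian noise (AWGN) channel is attained by a Gaussian input \cite{Shannon}. Practical transmitters instead combine a binary code with a finite constellation. The most common way of doing so is bit-interleaved coded modulation (BICM), proposed by Zehavi \cite{Zehavi} and analyzed by Caire \emph{et al.} \cite{Caire}, in which the receiver treats the bits of a symbol separately. The resulting rate, called the BICM capacity, depends on the alphabet, the labeling, and the bit probabilities.

The analytical results on the choice of these parameters are asymptotic. Martinez \emph{et al.} \cite{Martinez} computed the first two terms of the BICM capacity at low signal-to-noise ratio (SNR) and found that Gray labelings can miss the Shannon limit. Stierstorfer and Fischer \cite{SF} showed that amplitude modulation with the natural labeling attains it. Agrell and Alvarado \cite[Th.~12]{AA} proved that a uniform constellation is first-order optimal (FOO) exactly when it is a linear projection of a hypercube, and they extended this to nonuniform independent bits in \cite{AA2}. Guill\'en i F\`abregas and Martinez \cite{GM} observed that bit shaping gives second-order optimality by selecting a four-point subconstellation in the plane. High SNR was treated in \cite{High}. Each of these results describes a given constellation in a limit, and none identifies the best constellation at a positive SNR. That problem was left open in \cite[Sec.~VII]{AA}, together with the description of the second-order optimal constellations.

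A related question is whether shaping can remove the gap to the AWGN capacity. Numerically the gap becomes small with independent bits \cite{AA,GM}, and smaller with dependent bits \cite{Bocherer}. It is positive for a fixed constellation size because the input is discrete \cite[Cor.~6]{AA}, but this argument gives no bound as the size grows.

In this paper, the constellation and its size are allowed to vary with the SNR. We find the exact maximizer for uniform inputs at low SNR and the asymptotically sharp range in which it remains optimal (Theorem~\ref{th:uniform}). For arbitrary bit probabilities, we determine the maximum BICM capacity to all orders, along with the exponent of the remainder (Theorem~\ref{th:shaped}). We then determine the gap to the AWGN capacity within constant factors at every SNR (Theorem~\ref{th:gap}) and show that dependent bits remove it (Theorem~\ref{th:dep}). The converses start from a rigidity lemma in the spirit of the Friedgut--Kalai--Naor theorem \cite{FKN,RS}. The matching constructions add rare large symbols to a hypercube, following the idea of flash signaling \cite{Verdu}.

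\section{Preliminaries}

\subsection{Notation Convention}

Information is measured in nats. The Euclidean norm is $|\cdot|$, relative entropy is $D(\cdot\|\cdot)$, and $\varphi$ is the standard Gaussian density on $\R^N$. Bits take the values $\pm1$.

The dimension $N$ is fixed. Limits refer to a sequence of constellations whose index is suppressed, and along which the number of bits and their probabilities may change. Inequalities for such a sequence are asserted from some index on. The letters $c,C$ denote positive constants that do not depend on the index and may change between formulas. We use Pinsker's inequality and the following weak form of the Donsker--Varadhan inequality:
\begin{equation}\label{dv}
D(P\|Q)\ge \E_Pf-\E_Q(e^f-1).
\end{equation}

\subsection{System Model}

A \emph{constellation} $\Omega$ consists of a map $x:\{\pm1\}^m\to\R^N$, which specifies both alphabet and labeling, and a distribution $P$ of the label $B=(B_1,\ldots,B_m)$ with full support. The bits are independent unless otherwise stated. Points may coincide, as they do in one of the examples of \cite{AA}. By continuity, this does not affect the suprema below. The channel is
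\[
Y=X+Z,\qquad X=x(B),\qquad Z\sim\varphi,\qquad \E|X|^2=Ns,
\]
with $Z$ independent of $B$. Thus $s$ is the SNR per dimension, and $E_{\mathrm s}/N_0=Ns/2$. We write $a=\sqrt s$, and $p$ for the density of $Y$.

The BICM capacity and the AWGN capacity are
\[
\IB=\sum_{k=1}^mI(B_k;Y),\qquad \CA(s)=\frac N2\log(1+s).
\]
Let $\CB(s)$ be the supremum of $\IB$ over all constellations of all sizes with SNR $s$. Let $\CU(s)$ be the same supremum for uniform $P$.

We call $\Omega$ a \emph{hypercube} if, after a reordering of the bits and an orthogonal transformation, $X=a(B_1,\ldots,B_N)$ and these $N$ bits are uniform. Any further bits are idle. For $N=1,2$, this is binary and Gray-labeled quaternary phase shift keying.

\subsection{Binary Inputs}

We need the following facts from \cite[Secs.~IV--V]{Guo}. If $\xi$ is a real random variable with finite support, mean zero, and variance one, then $I(\xi;\sqrt s\,\xi+Z_1)$ is smooth, increasing, and strictly concave in $s\ge0$, and equals
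\begin{equation}\label{taylor}
\frac s2-\frac{s^2}4+\frac{2-\mu_3^2}{12}s^3-\frac{15-12\mu_3^2-6\mu_4+\mu_4^2}{48}s^4+O(s^5),
\end{equation}
where $\mu_j=\E\xi^j$. Denote this function by $J(s)$ when $\xi$ is a uniform bit. A hypercube has $\IB=NJ(s)$, and
\begin{equation}\label{J}
J'(s)=\frac{1-s}2+O(s^2),\qquad \CA(s)-NJ(s)=\frac{Ns^4}{12}+O(s^5).
\end{equation}

\begin{lemma}[Biased bits]\label{lem:bias}
Let $\xi$ be a real function of one bit of mean $\beta$, and let $\sigma^2>0$ be its variance. If $|\beta|$ and $\sigma$ are below an absolute constant, then $I(\xi;\xi+Z_1)\le J(\sigma^2)$, with equality only for $\beta=0$.
\end{lemma}
\begin{IEEEproof}
The information is even in $\beta$, and differentiation under the Gaussian integral shows that it is smooth in $(\sigma,\beta)\in\R\times(-1,1)$. By \eqref{taylor} with $\mu_3^2=4\beta^2/(1-\beta^2)$, it equals
\[
\frac{\sigma^2}2-\frac{\sigma^4}4+\frac{\sigma^6}6-\frac{\sigma^6\beta^2}{3(1-\beta^2)}+\sigma^7f(\sigma,\beta)
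\]
with $f$ smooth. It is therefore strictly concave in $\beta$ in the stated range.
\end{IEEEproof}

\section{The BICM Loss}

\subsection{Lossless Constellations}

Let $\pi_y$ be the distribution of $B$ given $Y=y$, let $\pi'_y$ be the product of its marginals, and let $D_y=D(\pi_y\|\pi'_y)$. The \emph{BICM loss} is
\[
T=\sum_kH(B_k|Y)-H(B|Y)=\int p(y)D_y\,dy.
\]
For independent bits, $\IB=I(X;Y)-T$. If $g$ is the centered Gaussian density with covariance $(1+s)\mathbb I$, this gives
\begin{equation}\label{gap}
\CA(s)-\IB=D(p\|g)+T.
\end{equation}

\begin{theorem}[Lossless constellations]\label{th:lossless}
For possibly dependent bits and any $s>0$, $T=0$ if and only if there are vectors $v_k$ and numbers $\theta_k$ such that
\[
x(b)=v_0+\sum_{k=1}^mb_kv_k,\qquad P(b)\propto\exp\Bigl(\tfrac12|x(b)|^2+\sum_{k=1}^m\theta_kb_k\Bigr).
\]
\end{theorem}
\begin{IEEEproof}
A positive distribution on $\{\pm1\}^m$ is a product exactly when its logarithm is affine. By continuity in $y$, $T=0$ means that $\log P(b)-|x(b)|^2/2+\ip{x(b)}y$ is affine in $b$ for every $y$. This is the stated condition.
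\end{IEEEproof}

Projections of a hypercube thus appear at every SNR. For independent bits, however, $|x(b)|^2$ must be affine too. The vectors $v_1,\ldots,v_m$ are then orthogonal, and at most $N$ of them are nonzero. We need a stable form of this fact that is uniform in $m$ and $P$.

\subsection{Nearly Lossless Constellations}

\begin{lemma}[At most $N$ bits matter]\label{lem:rigid}
Let $\xi=\xi(B)\in\R^N$ be a tight sequence of functions of independent bits. Suppose that $\xi-\alpha(B)\to0$ and $|\xi|^2-\alpha'(B)\to0$ in probability for some affine functions $\alpha,\alpha'$. Then $\xi-\alpha''(B)\to0$ in probability for some affine functions $\alpha''$ of at most $N$ bits.
\end{lemma}
\begin{IEEEproof}
We may assume $m>N$. Write $\alpha(b)=v_0+\sum_kb_kv_k$, let $B'$ be an independent copy of $B$, and define for a set $S$ of bit positions
\[
\Delta_S=\sum_{k\in S}(B'_k-B_k)v_k,\qquad \nu(S)=\E\min(1,|\Delta_S|).
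\]
By tightness, $|\alpha(B)|^2-\alpha'(B)\to0$ in probability. For disjoint $S,S'$, consider the four labels obtained by replacing $B$ with $B'$ on $\emptyset$, $S$, $S'$, and $S\cup S'$. Each is distributed as $B$, and the mixed second difference of $|\alpha|^2-\alpha'$ over them is $2\ip{\Delta_S}{\Delta_{S'}}$. Hence $\ip{\Delta_S}{\Delta_{S'}}\to0$ in probability, however the sets vary along the sequence.

It follows that $\min_i\nu(S_i)\to0$ for any disjoint $S_0,\ldots,S_N$. Indeed, if all $\nu(S_i)\ge2\delta>0$, then by independence all $|\Delta_{S_i}|\ge\delta$ with probability at least $\delta^{N+1}$. The Gram matrix of $N+1$ unit vectors in $\R^N$ cannot be strictly diagonally dominant. On this event, some pair therefore has $|\ip{\Delta_{S_i}}{\Delta_{S_j}}|\ge\delta^2/N$, which is impossible along a subsequence.

Order the bits by decreasing $\nu(\{k\})$, so that $\nu(\{N+1\})\to0$. Fix $\delta>0$ and cut $S=\{N+1,\ldots,m\}$ into consecutive blocks, closing a block as soon as its $\nu$ reaches $\delta$. Since $\nu$ is subadditive, each closed block has $\nu\le2\delta$. Eventually there are at most $N$ closed blocks, and so $\nu(S)\le(2N+1)\delta$. Thus $\nu(S)\to0$. We obtain $\alpha''$ from $\alpha$ by freezing the bits in $S$ at a value of $B'$ for which $\E[\min(1,|\Delta_S|)\,|\,B']\le\nu(S)$.
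\end{IEEEproof}

To connect the lemma with $T$, let $L_y(b)=\log(\pi_y(b)/\pi'_y(b))$. The Hellinger bound $\E_{\pi_y}(1-e^{-L_y/2})^2\le D_y$ gives
\begin{equation}\label{hell}
\E_{\pi_y}\min(1,L_y^2)\le CD_y.
\end{equation}
Fix balls $\mathcal B_0,\ldots,\mathcal B_N\subset\{|h|\le1/2\}$ around affinely independent points, so small that the matrices with rows $(h_i,1)$, $h_i\in\mathcal B_i$, have uniformly bounded inverses. For any $y_*$, put $\xi(b)=x(b)-y_*$. Then $L_{y_*+h}$ equals $\ip\xi h-|\xi|^2/2$ plus an affine function of $b$. Solving these equations for $h=h_0,\ldots,h_N$ yields affine $\alpha,\alpha'$ with
\begin{equation}\label{aff}
|\xi(b)-\alpha(b)|+\bigl||\xi(b)|^2-\alpha'(b)\bigr|\le C\max_i|L_{y_*+h_i}(b)|\quad\text{for all }b.
\end{equation}

\section{BICM at Low SNR}

\subsection{Good Constellations Are Close to a Hypercube}

\begin{lemma}[Localization]\label{lem:loc}
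Let $s\to0$ and $\CA(s)-\IB=O(s^4)$. Along a subsequence, after a reordering of the bits and an orthogonal transformation, $m\ge N$ and $U=(B_1,\ldots,B_N)$ satisfies $\E U\to0$ and $\E|X-aU|^2=o(s)$.
\end{lemma}
\begin{IEEEproof}
At first we use only $T=o(s^2)$. Since $p\ge c$ on the balls $\mathcal B_i$, we can choose $h_i\in\mathcal B_i$ with $D_{h_i}\le CT$. Also $\pi_{h_i}(b)\ge cP(b)$ when $|x(b)|\le1$. By \eqref{hell}, $L_{h_i}(B)/s\to0$ in probability. By \eqref{aff} with $y_*=0$, Lemma~\ref{lem:rigid} applies to $X/a$.

Pass to a subsequence on which the probabilities of the selected bits converge, and freeze those that become deterministic. The coefficients of the remaining affine function are bounded by tightness. On a further subsequence,
\[
X/a-\Bigl(v_0+\sum_{k=1}^{N'}B_kv_k\Bigr)\to0\quad\text{in probability},
\]
with fixed vectors $v_k$ and $N'\le N$.

Let $\mathbf e$ be a unit vector and $S=\sin\ip{\mathbf e}X$. By \eqref{gap} and Pinsker's inequality, $\|p-g\|_1=O(s^2)$. Hence $\E e^{i\theta\ip{\mathbf e}X}=e^{-s\theta^2/2}+O(s^2)$ for $|\theta|\le4$, which gives $\E S^2=s+O(s^2)$ and $\E S^j=O(s^2)$ for $j=1,3,4$. So $S/a$ has bounded fourth moments. It has the same limit law as $\ip{\mathbf e}X/a$, and the first three moments of this law are $0,1,0$.

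The limit of $X/a$ thus has covariance $\mathbb I$, so that $N'=N$ and $v_1,\ldots,v_N$ are nonzero and orthogonal. The third moment in direction $v_k$ shows that $\E B_k\to0$. Then $v_0=0$ and the other $v_k$ are orthonormal. In this basis, $\ip{X/a}U\to N$ in probability, and also in mean since it is bounded in $L^2$. Therefore $\E|X/a-U|^2\to0$.
\end{IEEEproof}

\begin{corollary}[Second-order optimality]
A fixed constellation, scaled to SNR $s\to0$, satisfies $\CA(s)-\IB=o(s^2)$ if and only if $X$ is an affine function of $N$ bits with mean zero and covariance $s\mathbb I$. For uniform inputs, this means that it is a hypercube.
\end{corollary}
\begin{IEEEproof}
If the gap is $o(s^2)$, the first paragraph of the last proof shows that the fixed vector $X/a$ is affine in at most $N$ bits. The third paragraph now gives $\E S=o(s)$ and $\E S^2=s+o(s)$, which determine the mean and covariance. Conversely, such an $X$ sends $N$ independent bits in orthogonal directions, and \eqref{taylor} applies to each.
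\end{IEEEproof}

\begin{example}[Hierarchical constellations]
For uniform bits and $0<\theta<1$, the constellation $X=a(\sqrt{1-\theta}\,B_1+\sqrt\theta\,B_2)$ is FOO. By the chain rule and \eqref{taylor},
\[
\IB=2I(X;Y)-J(\theta s)-J((1-\theta)s)=J(s)-\tfrac12\theta(1-\theta)s^2+O(s^3).
\]
Moving a small energy $\epsilon=\theta s$ to the second bit costs about $s\epsilon/2$. This is the scale on which all perturbations will be compared.
\end{example}

\subsection{Perturbations of a Hypercube}

A \emph{contender} is a sequence of constellations, none of them a hypercube, with $s\to0$ and $\IB\ge NJ(s)$. By \eqref{J}, Lemma~\ref{lem:loc} applies, and we always pass to the subsequence and coordinates that it provides. Let $V$ consist of the bits not in $U$, and define
\[
\bar X=\bar x_U=\E[X|U],\qquad W=w(U,V)=X-\bar X,\qquad \epsilon=\E|W|^2,
\]
and $r=r(V)=\max_u|w(u,V)|$. Every value of $U$ has probability at least $c$, and $U$ is independent of $V$. Hence
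\begin{equation}\label{basic}
\bar x_u=au+o(a),\qquad \epsilon=o(s),\qquad \epsilon\le\E r^2\le C\epsilon.
\end{equation}
Let $q$ be the density of $\bar X+Z$, and let $Q_y$ be the distribution of $U$ given $\bar X+Z=y$. Then
\begin{equation}\label{q}
\log q(y)=-|y|^2/2+O(1+a|y|),\qquad \log Q_y(u)=O(1+a|y|).
\end{equation}
Define $T_U$ and $T_V$ in the same way as $T$, using only the bits of $U$ or of $V$. Then $T=T_U+T_V+I(U;V|Y)$. Finally, for $t\in\R^N$ let
\begin{equation}\label{chi}
\chi(t)=\sum_{n=1}^N\bigl(t_n^2/2-\log\cosh t_n\bigr),\qquad 0\le\chi(t)\le\min\bigl(|t|^2/2,\,|t|^4/12\bigr).
\end{equation}

\begin{lemma}[One gain and three losses]\label{lem:main}
For a contender, $\epsilon>0$ and
\begin{equation}\label{main}
0\le\IB-NJ(s)\le\E\chi(aW)-I(U;V|Y)-D(p\|q)-T_V+o(s\epsilon).
\end{equation}
In particular, $\IB-NJ(s)\le\epsilon$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
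\end{IEEEproof}

Which loss pays for a given symbol depends on how its amplitude compares with
\[
R=\sqrt{2\log(1/\epsilon)}\to\infty.
\]
Inside this radius, the perturbation hardly changes the output. Indeed, $\E w(u,V)=0$, and so both $\Pr\{r>1\}$ and $|\E[w(u,V)\one{r\le1}]|$ are $O(\epsilon)$. Taylor's formula gives
\begin{equation}\label{small}
\E\bigl[\varphi(y-\bar x_u-w(u,V))\one{r\le1}\bigr]=\varphi(y-\bar x_u)\bigl(1+O(\epsilon e^{2|y|})\bigr).
\end{equation}
The event $r>1$ contributes $O(\epsilon)$ to $p(y)$, whereas $q(y)\ge\epsilon e^{2R/3}$ for $|y|\le R-1$ by \eqref{q}. Uniformly for $|y|\le R-1$, we thus have
\begin{equation}\label{inside}
\Pr\{r>1\,|\,Y=y\}\le e^{-R/2},\qquad p(y)=q(y)\bigl(1+O(e^{-R/2})\bigr)\ge\epsilon.
\end{equation}

The function $t+t^2/2-2\log\cosh t$ increases strictly for $t\ge0$. Let $t_*\approx1.1239$ be the positive solution of
\begin{equation}\label{tstar}
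t+t^2/2-2\log\cosh t=\log2.
\end{equation}

\begin{lemma}[Near symbols]\label{lem:near}
For a contender and $0<\tau<t_*$, there are constants $c,K>0$ such that
\[
I(U;V|Y)\ge\E\bigl[(\chi(aW)+csr^2)\,\one{r\le\min(\tau/a,R-K)}\bigr]-o(s\epsilon).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:near}.
\end{IEEEproof}

\begin{lemma}[Far symbols]\label{lem:far}
For a contender and a fixed $\lambda>0$, let $\rho_\lambda=(R+1)/\sqrt{1-\lambda s}$. Then
\[
D(p\|q)\ge\tfrac12\lambda s\,\E\bigl[|Y|^2\one{|Y|>\rho_\lambda}\bigr]-o(s\epsilon).
\]
\end{lemma}
\begin{IEEEproof}
Apply \eqref{dv} to $f(y)=\frac12\lambda s|y|^2\one{|y|>\rho_\lambda}$. By \eqref{q},
\[
\E_q(e^f-1)\le\E_q(fe^f)\le Cs\int_{|y|>\rho_\lambda}|y|^2e^{-(1-\lambda s)|y|^2/2+Ca|y|}\,dy
\le s\,e^{-(R+1)^2/2+o(R)},
\]
which is $o(s\epsilon)$.
\end{IEEEproof}

Uniform bits suffer a further loss, because they can only produce a rare symbol jointly.

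\begin{lemma}[Uniform bits]\label{lem:unif}
For a uniform contender, let $\imath=\imath(V,Y)=\log(p(Y|V)/p(Y))$. Then
\[
T_V\ge\tfrac12\E\bigl[\imath\,\one{\imath\ge4,\ |Y|\le R-1}\bigr]-\epsilon^2.
\]
\end{lemma}
\begin{IEEEproof}
Fix $|y|\le R-1$. Let $\pi=e^{\imath}P_V$ be the distribution of $V$ given $Y=y$, let $\mu$ be its mean vector, and let $\pi'$ be the product of its marginals. By \eqref{inside}, $e^\imath\le1/\epsilon$. Also $p(y|v)\le e^{r(v)R}q(y)$, so that $\imath\le rR+Ce^{-R/2}$. Using the first bound for $r>1$ and the second for $r\le1$,
\[
\tfrac12|\mu|^2\le D(\pi\|P_V)=\E_\pi\imath\le R^2e^{-R/2}+2Re^R\,\E r+Ce^{-R/2}\le e^{-R/3}.
\]
The first inequality here is Pinsker's, summed over the bits. The last uses $\E r\le Ce^{-R^2/4}$.

Since $\pi'(v)/P_V(v)=\prod_k(1+\mu_kv_k)\le e^{\ip\mu v}$, the choice $j=R^3$ gives
\[
\pi'\{v:\pi'(v)>2P_V(v)\}\le2^{1-j}\,\E e^{j\ip\mu V}\le2^{1-j}e^{j^2|\mu|^2/2}\le\epsilon^3.
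\]
For $f=\imath\one{\imath\ge4}$, it follows that $\E_{\pi'}(e^f-1)\le\epsilon^2+2\pi\{\imath\ge4\}\le\epsilon^2+\frac12\E_\pi f$. By \eqref{dv}, $D(\pi\|\pi')\ge\frac12\E_\pi f-\epsilon^2$. Now integrate against $p(y)$.
\end{IEEEproof}

\section{Optimal Constellations for BICM}

\subsection{Arbitrary Bit Probabilities}

\begin{theorem}[Maximum BICM capacity]\label{th:shaped}
Let $\kappa=t_*^2/2\approx0.6316$. For every $N$, as $s\to0$,
\[
\CB(s)=NJ(s)+\exp\Bigl(-\frac{\kappa+o(1)}s\Bigr).
\]
Moreover, fix $\tau>0$ and consider the constellations of all sizes with $\max_b|x(b)|\le\tau/\sqrt s$. The following hold for all sufficiently small $s$.
\begin{itemize}
\item If $\tau<t_*$, the hypercubes are the only maximizers of $\IB$ in this class.
\item If $\tau>t_*$, some member of the class with $m=N+1$ has $\IB>NJ(s)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
The lower bound and the case $\tau>t_*$ are proved in Appendix~\ref{app:flash}. For the converses, we show that every contender satisfies
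\begin{equation}\label{claim}
\liminf aR\ge t_*,\qquad \liminf a\max_vr(v)\ge t_*.
\end{equation}
This suffices, since a sequence of counterexamples to either converse would be a contender, and $\IB-NJ(s)\le e^{-R^2/2}$ and $\max r\le\max|x|+Ca$.

Suppose that $\min(R,\max r)\le\tau/a$ along a subsequence, with $\tau<t_*$, and take $K$ from Lemma~\ref{lem:near}. Every $v$ not covered by that lemma then has $r(v)>R-K$. If such a $v$ exists, then $R\le\tau/a+K$, and so $\rho_\lambda\le R+2$ for any fixed $\lambda$. Given any label, $|Y|>|W|+K+2$ with probability bounded below by a constant. Lemma~\ref{lem:far} therefore gives
\[
D(p\|q)\ge c'\lambda s\,\E[r^2\one{r>R-K}]-o(s\epsilon),
\]
where $c'>0$ does not depend on $\lambda$. If there is no such $v$, this is trivial. Choose $\lambda=1/c'$. By Lemma~\ref{lem:near} and $\chi(aW)\le sr^2/2$, the right side of \eqref{main} is at most $-cs\,\E r^2+o(s\epsilon)<0$, a contradiction.
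\end{IEEEproof}

\begin{example}[Fading]
Let $Y=HX+Z$, where the scalar $H$ is independent of $(B,Z)$, is known at the receiver, and has finite moments of all orders. Theorem~\ref{th:shaped} implies $0\le\CB(s)-NJ(s)\le C_ks^k$ for all $s>0$ and $k\ge1$. Conditioning on $H$ shows that the maximum BICM capacity is $N\,\E J(H^2s)+O(s^k)$ for every $k$. The hypercube thus remains optimal to all orders.
\end{example}

\subsection{Uniform Input Distributions}

We now turn to the setting of \cite[Th.~12]{AA}. Let $m^*(s)$ be the least $m$ for which a uniform constellation other than a hypercube has $\IB\ge NJ(s)$. For $N\le m<m^*(s)$, the hypercubes are thus the only maximizers among the uniform constellations with $2^m$ labels.

\begin{theorem}[Exact optimality of the hypercube]\label{th:uniform}
For every $N$, as $s\to0$,
\[
m^*(s)=(4+o(1))\frac{\log_2(1/s)}{s^2},\qquad \CU(s)=NJ(s)+s^{(4+o(1))/s^2}.
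\]
Consequently, for each $m\ge N$ the hypercubes are the only uniform maximizers on an interval $0<s<s_m$, and the largest such $s_m$ satisfies $s_m\sim\sqrt{2\log_2(m)/m}$ as $m\to\infty$.
\end{theorem}
\begin{IEEEproof}
The construction is in Appendix~\ref{app:flash}. For the converse, take a uniform contender and let $\omega=\sqrt{2\log(1/s)}$. By \eqref{claim}, $R\ge1/a$, and some label has $|W|\ge1$, so that $2^{-m}\le\epsilon$. As also $\IB-NJ(s)\le\epsilon$, it suffices to prove $R\ge(2-o(1))\omega/s$.

Suppose that $R\le2(1-\delta)\omega/s$ along a subsequence, where $0<\delta<1$. Put $\omega'=(1-\delta^2/2)\omega$. We distinguish three ranges of $|W|$.

First, let $|W|>R+\omega'$. For $\lambda=1+\delta$ we have $\rho_\lambda\le R+(1-\delta^2)\omega+2$. On the event $|Z|\le\sqrt\omega$, whose probability tends to one, $|Y|>\rho_\lambda$ and $|Y|\ge(1-o(1))|W|$. By Lemma~\ref{lem:far},
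\[
D(p\|q)\ge\tfrac12(1+\delta)s\,\E\bigl[|W|^2\one{|W|>R+\omega'}\bigr]-o(s\epsilon).
\]

Second, let $a^{-1/2}\le|W|\le R+\omega'$. Consider the event that $Z$ lies within distance one of $-(\omega'+3)W/|W|$. Its conditional probability is at least $ce^{-(\omega'+4)^2/2}$, whose ratio to $s=e^{-\omega^2/2}$ tends to infinity. On this event, $|Z|\le\omega$ and $|W|/2\le|Y|\le R-1$. Thus $p(Y|V)\ge cs$, while $p(Y)\le Ce^{-|Y|^2/3}$ by \eqref{q} and \eqref{inside}. Hence $\imath\ge|W|^2/13\ge4$, and Lemma~\ref{lem:unif} gives
\[
T_V\ge s\,\E\bigl[|W|^2\one{a^{-1/2}\le|W|\le R+\omega'}\bigr]-o(s\epsilon).
\]

Third, if $|W|<a^{-1/2}$, then $\chi(aW)\le as|W|^2$ by \eqref{chi}. Using $\chi(aW)\le s|W|^2/2$ in the other two ranges, we obtain
\begin{align*}
\E\chi(aW)-D(p\|q)-T_V&\le-\tfrac12\delta s\,\E\bigl[|W|^2\one{|W|\ge a^{-1/2}}\bigr]+o(s\epsilon)\\
&\le-cs\,\E\bigl[r^2\one{r\ge a^{-1/2}}\bigr]+o(s\epsilon).
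\end{align*}
Lemma~\ref{lem:near} with $\tau=1$ gives $I(U;V|Y)\ge cs\,\E[r^2\one{r<a^{-1/2}}]-o(s\epsilon)$. The right side of \eqref{main} is again negative, a contradiction.

Since idle bits can be added, $s_m=\inf\{s:m^*(s)\le m\}$. The last assertion follows by inverting the formula for $m^*$.
\end{IEEEproof}

\section{The Gap to the AWGN Capacity}

\subsection{Independent Bits}

\begin{theorem}[The gap at every SNR]\label{th:gap}
There are an absolute constant $C$ and, for each $N$, a constant $c_N>0$ such that for all $s>0$,
\[
c_N\min(1,s^4)\le\CA(s)-\CB(s)\le\CA(s)-\CU(s)\le CN\min(1,s^4).
\]
Both gaps equal $Ns^4/12+O(s^5)$ as $s\to0$.
\end{theorem}
\begin{IEEEproof}
The last assertion follows from Theorem~\ref{th:shaped} and \eqref{J}. For the lower bound, it remains to rule out a sequence with $s$ bounded away from zero and $\CA(s)-\IB\to0$. For such a sequence, $f(y)=|p(y)-g(y)|+p(y)D_y$ has $\int f\to0$ by \eqref{gap}. The ball $|y|\le\sqrt{1+s}$ has a constant probability under $g$. Averaging over this ball, we find a point $y_*$ in it with
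\begin{equation}\label{local}
\int_{|h|\le1}f(y_*+h)\,dh=o(g(y_*)).
\end{equation}
Along a subsequence, $y_*/(1+s)\to\zeta$ and $s/(1+s)\to\sigma^2>0$. Let $\xi=X-y_*$ and
\[
\Psi(h)=e^{|h|^2/2}\,\frac{p(y_*+h)}{g(y_*)}=\frac{p(y_*)}{g(y_*)}\,\E_{\pi_{y_*}}e^{\ip h\xi}.
\]
By \eqref{local}, $\Psi(h)\to\exp(\sigma^2|h|^2/2-\ip\zeta h)$ in $L^1$ of the unit ball, and hence almost everywhere along a subsequence. Finite convex functions that converge to finite limits on a dense subset of an open convex set converge locally uniformly \cite[Th.~10.8]{Rock}. This applies to $\Psi$, and so $p(y_*+h)\ge cg(y_*)$ for $|h|\le1/2$. By \eqref{local}, we can choose $h_i\in\mathcal B_i$ with $D_{y_i}\to0$, where $y_i=y_*+h_i$. We may assume that $h_0$ converges.

Under $\pi_{y_0}$, the moment generating function of $\xi$ is $\Psi(h_0+h)/\Psi(h_0)$. Hence $\xi$ converges in law to a Gaussian vector with covariance $\sigma^2\mathbb I$. The ratios
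\[
\pi_{y_i}/\pi_{y_0}=e^{\ip{h_i-h_0}\xi}\,\Psi(h_0)/\Psi(h_i)
\]
are bounded below where $\xi$ is bounded. By \eqref{hell}, every $L_{y_i}$ therefore tends to zero in $\pi_{y_0}$-probability. By Pinsker's inequality, both conclusions hold also under the product measure $\pi'_{y_0}$. Now \eqref{aff} and Lemma~\ref{lem:rigid}, applied under $\pi'_{y_0}$, show that $\xi$ is within $o(1)$ in probability of a vector with at most $2^N$ values. This contradicts its Gaussian limit.

For $s\le1$, the upper bound follows from \eqref{J}. For $s>1$, we use equally spaced points in each dimension, as in \cite{OW}. Let $M=2^j$ be maximal with $(M^2-1)/3\le s$. Then the $M$ points have spacing at least $2$, and $1+s\le2M^2$. A given midpoint between adjacent points separates input from output with probability at most $(2/M)\sum_{i\ge0}\Pr\{Z_1>2i+1\}<1/(2M)$. In the natural labeling, the $k$th most significant bit changes at fewer than $2^k$ midpoints. Rounding thus recovers it with error probability at most $2^{k-j-1}$. By Fano's inequality, the gap per dimension is at most $\frac12\log2+\sum_{i\ge1}h_{\mathrm b}(2^{-i})<\infty$, where $h_{\mathrm b}$ is the binary entropy.
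\end{IEEEproof}

\subsection{Dependent Bits}

For dependent bits, B\"ocherer \cite{Bocherer} proved that bit-metric decoding achieves the rate $H(B)-\sum_kH(B_k|Y)$ whenever it is positive. This rate equals $I(X;Y)-T$. The next theorem shows that independence cannot be dropped from Theorem~\ref{th:gap}. Its construction uses the classical relation between Curie--Weiss or Hopfield models and Boltzmann machines with Gaussian units \cite{Barra}.

\begin{theorem}[Dependent bits close the gap]\label{th:dep}
For every $N$ and $s>0$, the supremum of $I(X;Y)-T$ over constellations with possibly dependent bits is $\CA(s)$.
\end{theorem}
\begin{IEEEproof}
By taking products, we may assume $N=1$. For $0<\beta<1$, let $x(b)=\sqrt{\beta/m}\sum_kb_k$ and $P(b)\propto e^{x(b)^2/2}$. Then $T=0$ by Theorem~\ref{th:lossless}. Under the uniform distribution, $x$ tends in law to $\mathcal N(0,\beta)$ as $m\to\infty$, and $\Pr\{|x|>t\}\le2e^{-t^2/(2\beta)}$. Thus $(1+x^2)e^{x^2/2}$ is uniformly integrable, locally uniformly in $\beta$. Under $P$, $X$ therefore tends to $\mathcal N(0,\beta/(1-\beta))$ in law and in second moment. By continuity, we can choose $\beta=\beta_m\to s/(1+s)$ with $\E X^2=s$. Lower semicontinuity of mutual information gives $I(X;Y)\to\frac12\log(1+s)$.
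\end{IEEEproof}

\section{Conclusions}

Of the many uniform FOO constellations, only the hypercube is optimal at small positive SNR. It can be improved only by rare symbols of large amplitude, and the gain is exponentially small, with an exponent that was determined for both uniform and shaped bits. In any fixed dimension, independent bits leave a gap of order $\min(1,s^4)$ to the AWGN capacity, whereas dependent bits leave none.

The converses use compactness, and they give no numerical values for $c_N$ or for $s_m$ at a given $m$. Apart from the example on scalar fading, the results concern the AWGN channel. The exact value of $\CB(s)$ at moderate SNR and the size of the gap as $s\to\infty$ remain open.

\appendices

\section{Proof of Lemma~\ref{lem:main}}\label{app:main}

We write $\mathcal I(X)=I(X;X+Z)$.

\subsection{A Taylor Bound}

Let $X^0=aU+o(a)$ be a function of $U$ with output density $q^0$. Put $\Lambda=\log(q^0/\varphi)$ and
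\[
F(x)=D(\varphi(\cdot-x)\|q^0)=|x|^2/2-\E\Lambda(x+Z).
\]
Any input $X^1$ with output density $q^1$ has $\mathcal I(X^1)=\E F(X^1)-D(q^1\|q^0)$.

The Hessian $\nabla^2\Lambda(y)$ is the covariance of $X^0$ given $X^0+Z=y$. It is positive semidefinite, and for each fixed $K$ it equals $s\,\mathrm{diag}(\cosh^{-2}(ay_n))+o(s)$ uniformly in $|y|\le K/a$. For every value $x^0$ of $X^0$, it follows that, uniformly in $w\in\R^N$,
\[
\E\int_0^1(1-\theta)\,\ip w{\nabla^2\Lambda(x^0+\theta w+Z)w}\,d\theta\ge\sum_n\log\cosh(aw_n)-o(s|w|^2).
\]
For $|w|\le K/a$, this is seen by keeping only $|Z|\le a^{-1/2}$. For $|w|>K/a$, the left side is nonnegative and the sum is at most $\sqrt N s|w|^2/K$, where $K$ is arbitrary.

Let $X^1=X^0+W^1$, with $\E\ip{\nabla F(X^0)}{W^1}=0$ and $\epsilon_1=\E|W^1|^2$. Taylor's formula for $F$, together with \eqref{J} and \eqref{chi}, gives
\begin{equation}\label{step}
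\mathcal I(X^1)\le\mathcal I(X^0)+J'(s)\epsilon_1+\E\chi(aW^1)-D(q^1\|q^0)+o(s\epsilon_1).
\end{equation}

\subsection{Reduction to a Product Constellation}

Let $\Pi$ be the projection in $L^2(P_U)$ onto the orthogonal complement of the affine functions, and let $\|\cdot\|$ be the norm of this space. Write
\[
\bar X=v_0+\Gamma(U-\E U)+\tilde X,\qquad \tilde X=\Pi\bar X.
\]
By \eqref{basic}, $\Gamma/a\to\mathbb I$ and $\tilde X=o(a)$. By polar decomposition, an orthogonal transformation tending to the identity makes $\Gamma$ symmetric. Since $|\nabla\chi(t)|\le|t|$, this changes $\E\chi(aW)$ by $o(s\epsilon)$, and it changes no other term of \eqref{main}. We therefore assume that $\Gamma$ is symmetric.

Define $\hat X_n=\E[\bar X_n|B_n]$ and $\epsilon_0=\E|\bar X-\hat X|^2$. The coordinates of $\hat X$ are independent, and $\E|\hat X|^2=Ns-\epsilon-\epsilon_0$ by orthogonality. Lemma~\ref{lem:bias} and the concavity of $J$ give
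\begin{equation}\label{box}
\mathcal I(\hat X)\le\sum_nJ(\mathrm{Var}\,\hat X_n)\le NJ(s)-J'(s)(\epsilon+\epsilon_0).
\end{equation}
We may apply \eqref{step} to $(X^0,X^1)=(\bar X,X)$, because $\E[W|U]=0$. We may also apply it to $(\hat X,\bar X)$, because $F$ is then a sum of functions of single coordinates and $\partial_nF(\hat X)$ depends only on $B_n$. In the second case, the term with $\chi$ is $o(s\epsilon_0)$. Adding the two bounds and \eqref{box},
\begin{equation}\label{sum}
\mathcal I(X)\le NJ(s)+\E\chi(aW)-D(p\|q)+o(s\epsilon)+o(s\epsilon_0).
\end{equation}

\subsection{The Loss Within $U$}

Since $\E w(u,V)=0$ and $\varphi$ has a bounded Hessian, $p(y|u)=\varphi(y-\bar x_u)+O(\epsilon)$. For $|y|\le1$, this gives
\[
\Pi\log p(y|\cdot)=\ip{\tilde X}y-\tfrac12\Pi|\bar X|^2+O(\epsilon).
\]
For these $y$, $p(y)$ and all posterior probabilities of $U$ are bounded below. By Pinsker's inequality, the divergence of this posterior from the product of its marginals is at least $c$ times the squared norm of the difference of their logarithms. It is thus at least $c\|\Pi\log p(y|\cdot)\|^2$. Integration over $|y|\le1$ yields
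\begin{equation}\label{TU}
\|\tilde X\|^2+\bigl\|\Pi|\bar X|^2\bigr\|^2\le C(T_U+\epsilon^2).
\end{equation}

Let $\eta=\max_{n\ne k}|\Gamma_{nk}|$, with $\eta=0$ for $N=1$. Then $\epsilon_0\le C\eta^2+\|\tilde X\|^2$. Moreover,
\[
\Pi|\bar X|^2=\sum_{n\ne k}(\Gamma^2)_{nk}(B_n-\E B_n)(B_k-\E B_k)+O(a\|\tilde X\|),
\]
where $(\Gamma^2)_{nk}=2a\Gamma_{nk}+o(a\eta)$. Hence \eqref{TU} implies $T_U\ge cs\epsilon_0-C\epsilon^2$. Subtract $T$ from \eqref{sum} and recall that $\epsilon^2=o(s\epsilon)$. This gives \eqref{main}, with an additional term $-cs\epsilon_0$ on the right.

If $\epsilon=0$, this term forces $\epsilon_0=0$. Then $X=\hat X$, and equality holds throughout \eqref{box}. By Lemma~\ref{lem:bias} and strict concavity, $U$ is uniform and each $X_n$ has mean zero and variance $s$. The constellation is then a hypercube, which was excluded.

\section{Proof of Lemma~\ref{lem:near}}\label{app:near}

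\subsection{An Inequality on the Cube}

The following lemma is the reason why $t_*$ does not depend on $N$. Let $\psi(t)=t^2/2-2\log\cosh t$.

\begin{lemma}\label{lem:cube}
Let $U$ be uniform on $\{\pm1\}^N$, and let the vectors $t_u\in\R^N$ satisfy $|t_u|<t_*$ and not all vanish. Then
\[
\E\Bigl[\ip U{t_U}+\sum_n\psi(t_{U,n})\Bigr]<H(t_U).
\]
\end{lemma}
\begin{IEEEproof}
Since $\tanh(t)/t$ decreases for $t>0$, $\psi(t)$ is convex in $t^2$. By \eqref{tstar}, $\psi(t)\le-\gamma t^2$ for $|t|\le t_*$, where $\gamma=(t_*-\log2)/t_*^2$. From $1.12<t_*<1.13$ we get $\gamma>1/3$ and $2\gamma t_*<0.8$.

Consider a value $t\ne0$ of $t_U$, of probability $\theta$. Put $\xi=\ip Ut/|t|$ and $\mu=\E[\xi\,|\,t_U=t]$. It suffices to show that
\begin{equation}\label{cell}
\mu|t|-\gamma|t|^2<\log(1/\theta),
\end{equation}
and we may assume $\mu>0$. The variable $\xi$ is symmetric with variance one, so the Cauchy--Schwarz inequality gives $\theta\mu\le\sqrt{\theta(1-\theta)}$ and $\theta\mu\le\sqrt{\theta/2}$. Jensen's inequality gives $\theta e^{\mu^2}\le\E e^{\mu\xi}\le e^{\mu^2/2}$. These standard level-one bounds (cf.\ \cite[Ch.~5]{OD}) say that
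\[
\log(1/\theta)\ge\max\bigl\{\log(1+\mu^2),\ \log(2\mu^2),\ \mu^2/2\bigr\}.
\]
If $\mu\le0.8$, the left side of \eqref{cell} is at most $\mu^2/(4\gamma)<\frac34\mu^2\le\log(1+\mu^2)$. If $\mu>0.8$, it increases strictly in $|t|\le t_*$, and so it is less than $\log2+t_*(\mu-1)$. This quantity is at most $\log(1+\mu^2)$ for $\mu\le1$, because $t_*>1$. It is at most $\log(2\mu^2)$ for $1\le\mu\le2$, because $t_*<2\log2$. It is at most $\mu^2/2$ for $\mu\ge2$, because $t_*+\log2<2$.
\end{IEEEproof}

\subsection{Reduction to a Single Value of $V$}

Let $R_1=\min(2/a,R-1)$ and
\[
d(v,y)=D(P_{U|V=v,Y=y}\|Q_y),\qquad \Phi(v)=\int_{|y|\le R_1}p(y|v)\,d(v,y)\,dy.
\]
For each $y$,
\begin{equation}\label{split}
I(U;V|Y=y)=\E[d(V,y)\,|\,Y=y]-D(P_{U|Y=y}\|Q_y).
\end{equation}
For $|y|\le R_1$, \eqref{q} gives $Q_y(u)\ge c$, so the last term is at most $C|P_{U|Y=y}-Q_y|^2$. Split the difference of these probability vectors according to whether $r\le1$ or $r>1$. By \eqref{small}, the first part is $O(\epsilon e^{2|y|})$. By the inequalities of Cauchy--Schwarz and Pinsker, the square of the second part is at most
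\[
2\Pr\{r>1\,|\,Y=y\}\;\E[d(V,y)\,|\,Y=y].
\]
We integrate \eqref{split} against $p(y)$ over $|y|\le R_1$. By \eqref{inside} and $\int q(y)e^{4|y|}dy\le C$,
\[
I(U;V|Y)\ge(1-o(1))\,\E\Phi(V)-C\epsilon^2.
\]
In view of \eqref{basic} and \eqref{chi}, it suffices to find $c,K$ such that
\[
\Phi(v)\ge\E[\chi(aW)\,|\,V=v]+cs\,r(v)^2\quad\text{whenever }r(v)\le\min(\tau/a,R-K).
\]
If there are none, we obtain a subsequence and values $v$ such that $r=r(v)$ satisfies $0<r\le\tau/a$ and $R_1-r\to\infty$, and
\begin{equation}\label{bad}
\Phi(v)\le\E[\chi(aW)\,|\,V=v]+o(sr^2).
\end{equation}
Write $w_u=w(u,v)$. We may assume that $aw_u\to t_u$ for each $u$, where $|t_u|\le\tau$.

\subsection{The Case Where All $t_u$ Vanish}

By \eqref{chi}, the right side of \eqref{bad} is now $o(sr^2)$. Choose $u$ with $|w_u|=r$, and obtain $u'$ from $u$ by inverting the bit in whose coordinate $w_u$ is largest in modulus. Put $\Delta=\bar x_{u'}-\bar x_u$ and $\Delta'=w_{u'}-w_u$. By \eqref{basic}, $|\ip{w_u}\Delta|\ge car$.

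Let $y=\bar x_u+w_u+z$ with $|z|\le1$. Then $|y|\le R_1$ and $p(y|v)\ge c$. The log-odds of $u'$ against $u$ under $P_{U|V=v,Y=y}$ and under $Q_y$ differ by
\[
l(z)=\ip z{\Delta'}-\ip\Delta{\Delta'}-|\Delta'|^2/2-\ip{w_u}\Delta.
\]
Since $Q_y\ge c$, Pinsker's inequality gives $d(v,y)\ge c\min(1,l(z)^2)$. On a cap of the unit ball of fixed volume, $|l(z)|\ge|l(0)|+|\Delta'|/2$. This is at least $1/2$ if $|\Delta'|\ge1$, and at least $c|\ip{w_u}\Delta|$ otherwise. Hence $\Phi(v)\ge csr^2$, contradicting \eqref{bad}.

\subsection{The Remaining Case}

By \eqref{q}, $d(v,y)\le C(1+a|y|)$. Since $R_1-r\to\infty$, extending the integral in $\Phi(v)$ to all of $\R^N$ changes it by $o(1)$. Thus
\[
\Phi(v)=-H(U|Y,V=v)-\E[\log Q_Y(U)\,|\,V=v]+o(1).
\]
Given $V=v$, we have $aY-t_U\to0$ in $L^2$. So $t_U$ can be recovered from $Y$ with vanishing error probability, and $H(U|Y,V=v)\le H(U|t_U)+o(1)$ by Fano's inequality. Also, up to an error that vanishes in mean,
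\[
-\log Q_Y(U)=N\log2-\ip U{t_U}+\sum_n\log\cosh t_{U,n}.
\]
As $U$ is uniform in the limit,
\[
\liminf\bigl(\Phi(v)-\E[\chi(aW)\,|\,V=v]\bigr)\ge H(t_U)-\E\Bigl[\ip U{t_U}+\sum_n\psi(t_{U,n})\Bigr],
\]
with $U$ uniform on the right. This is positive by Lemma~\ref{lem:cube}. Since $sr^2$ is bounded, it contradicts \eqref{bad}.

\section{Constructions for Theorems~\ref{th:shaped} and~\ref{th:uniform}}\label{app:flash}

Let $U=(B_1,\ldots,B_N)$ be uniform, and let $\mathcal F$ be an event of probability $\theta$ determined by the other bits $V$. We send a symbol of norm $A$ on $\mathcal F$, and $X=a'U$ otherwise, where $s'=a'^2$ solves $(1-\theta)Ns'+\theta A^2=Ns$. In both constructions, $A\to\infty$ and $\theta A^4=o(s)$. Hence $a'\sim a$ and
\[
(1-\theta)NJ(s')=NJ(s)-\theta A^2J'(s)+o(\theta).
\]
Replacing the posterior of $B_n$ by that of the hypercube $a'U$ gives the lower bound $I(B_n;Y)\ge\E[a'B_nY_n-\log\cosh(a'Y_n)]$. Therefore
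\begin{equation}\label{first}
\sum_{n=1}^NI(B_n;Y)\ge NJ(s)+\theta\bigl(G-A^2J'(s)+o(1)\bigr),
\end{equation}
where $G=\sum_n\E[a'B_nY_n-\log\cosh(a'Y_n)\,|\,\mathcal F]$. Let $\mathbf e_1$ be the first basis vector.

\subsection{One Biased Bit}

Fix $t'>t>t_*$, and put $A=t/a$ and $\theta=e^{-t'^2/(2s)}$. Let $V$ be a single bit, let $\mathcal F=\{V=1\}$, and send $X=AB_1\mathbf e_1$ on $\mathcal F$. Then $G=t-\log\cosh t+o(1)$.

Let $p_1$ and $p_0$ be the output densities on and off $\mathcal F$. Given $\mathcal F$, the variable
\[
L=\log\frac{p_1(Y)}{p_0(Y)}=\log\cosh(AY_1)-\frac{A^2}2-\sum_n\log\cosh(a'Y_n)+\frac{Ns'}2
\]
has mean $A^2/2-\log2-\log\cosh t+o(1)$, and it is at most $A^2/2+A|Z_1|+1$. Since $p\le p_0+\theta p_1$,
\[
I(V;Y)\ge\theta D(p_1\|p)\ge\theta\,\E[L-\log(1+\theta e^L)\,|\,\mathcal F].
\]
For $0<\beta\le1$ we have $\log(1+z)\le z^\beta/\beta$. The mean of the last logarithm is thus at most $(C/\beta)\exp\bigl((\beta^2t^2-\beta(t'^2-t^2))/(2s)\bigr)$, which tends to zero for a small fixed $\beta$. With \eqref{first} and \eqref{J},
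\[
\IB\ge NJ(s)+\theta\bigl(t+t^2/2-2\log\cosh t-\log2+o(1)\bigr).
\]
The bracket has a positive limit by \eqref{tstar}, and the peak amplitude is $t/a$. Letting $t'\downarrow t_*$ completes the proof of Theorem~\ref{th:shaped}.

\subsection{Many Uniform Bits}

Let $V$ consist of $m-N$ uniform bits, let $\mathcal F$ be the event that all of them equal $1$, and write $\theta=2^{N-m}=e^{-\ell^2/2}$. Fix $\delta>0$, let $\omega=\sqrt{2\log(1/s)}$, and choose $m$ such that $\ell\sim2(1+\delta)\omega/s$. On $\mathcal F$, send $X=A\mathbf e_1$ with $A=\ell+1+\omega$. Then $G=O(aA)=o(s\ell^2)$, and by \eqref{J},
\[
A^2J'(s)=\frac{\ell^2}2\Bigl(1+\frac s{1+\delta}-s+o(s)\Bigr).
\]
Let $\mathcal G=\{Y_1>\ell+1\}$. Gaussian tail bounds give $\Pr\mathcal G\ge\theta(1-s/\omega)$ and $\Pr(\mathcal G\setminus\mathcal F)\le\theta e^{-\ell/2}$. Given $\mathcal G$, each bit of $V$ therefore equals $-1$ with probability at most $2e^{-\ell/2}$. By data processing,
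\[
\sum_{k>N}I(B_k;Y)\ge(m-N)\bigl(\log2-h_{\mathrm b}(2e^{-\ell/2})\bigr)\Pr\mathcal G\ge\theta\,\frac{\ell^2}2\,(1-o(s)).
\]
Adding \eqref{first},
\[
\IB\ge NJ(s)+\theta\,\frac{s\ell^2}2\Bigl(\frac\delta{1+\delta}+o(1)\Bigr)\ge NJ(s)+\theta.
\]
Here $m\log2\sim\log(1/\theta)\sim4(1+\delta)^2s^{-2}\log(1/s)$. Letting $\delta\downarrow0$ completes the proof of Theorem~\ref{th:uniform}.

\end{document}
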